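\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pp}{\partial}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of interfaces]{A short construction of interfaces in semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino, Jerrard and Musso showed that the equation $\ve^2\Box u+f(u)=0$, with a balanced double-well nonlinearity, has solutions whose interface follows a prescribed timelike minimal hypersurface, and they described these solutions to every order in $\ve$. We give a short proof. The central linear estimate is obtained by dividing the unknown by an explicit positive function and applying one energy identity in the original coordinates. No spectral gap, orthogonal decomposition or gluing of estimates is needed, and the hypersurface need not start at rest. We also correct the scaling of one estimate in the original statement.
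\end{abstract}

\maketitle

\section{Introduction}

We study, for small $\ve>0$, the Cauchy problem
\begin{equation}\label{ivp}
\left\{\begin{aligned}
\ve^2\Box u+f(u)&=0 &&\text{in }\Sigma:=[0,T]\times\R^n,\\
(u,\pp_tu)&=(u_0,u_1)&&\text{at }t=0,
\end{aligned}\right.
\end{equation}
with $\Box=-\pp_t^2+\Delta_x$ and $f=-W'$. The potential $W$ is smooth and even, and
\[
W>0\ \text{ in }\R\setminus\{\pm1\},\qquad W(\pm1)=0,\qquad W''(\pm1)=a>0 .
\]
The model case is $f(u)=u-u^3$. No growth condition is imposed on $f$.

Formal expansions \cite{neu} predict that a layer separating the states $u\approx\pm1$ moves along a timelike hypersurface of zero Minkowskian mean curvature. Jerrard \cite{J} gave the first rigorous result of this kind. Del Pino, Jerrard and Musso \cite{DJM} then constructed solutions that can be described to any order in $\ve$, in arbitrarily strong norms. They build an approximate solution $u^*$, estimate the linearized operator
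\begin{equation}\label{L}
L=\Box+\ve^{-2}f'(u^*),
\end{equation}
and conclude by contraction. Most of their work goes into the second step. The potential in \eqref{L} has the wrong sign in the layer, so the usual energy inequality permits growth like $e^{Ct/\ve}$, and this has to be excluded.

The purpose of this paper is to show that this step has an elementary one-page proof. If $w(\zeta)$ is the profile of the layer, we divide the unknown by
\[
\Psi=w'(\zeta)+\ve^2 .
\]
This function satisfies $L\Psi=-a+O(\sqrt\Psi)$. As a result, the quotient solves a weighted Klein--Gordon equation whose energy density is \emph{pointwise} positive, both in the layer and away from it.

\subsection{Some preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the Minkowski product of signature $(-,+,\dots,+)$ and $\nabla=(-\pp_t,D_x)$ for the corresponding gradient, so that $\Box=\dv\nabla$. The symbol $D$ stands for all derivatives in $(t,x)$, and $|\cdot|$ is the Euclidean norm. Constants $c,C>0$ do not depend on $\ve$. A family of functions is \emph{negligible} on a set if it and each of its derivatives are uniformly $O(\ve^N)$ there, for every $N$.

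The profile $w$ is the solution of $w'=\sqrt{2W(w)}$, $w(0)=0$. It is odd and increasing, $w(\pm\infty)=\pm1$, and $w''+f(w)=0$. Since $W(u)\asymp(1-|u|)^2$ on $[-1,1]$, these equations give
\begin{equation}\label{w}
w'\asymp 1-|w|\asymp e^{-\sqrt a|\zeta|},\qquad |w^{(i)}|\le C_i\,w'\quad(i\ge1),\qquad w'''+f'(w)w'=0 .
\end{equation}

\subsection{Statement of the main result}

The setting is the following.

\smallskip
$\bullet$ $\Gamma\subset\Sigma$ is a smooth compact \textbf{timelike hypersurface} with boundary in $\{t=0\}\cup\{t=T\}$. It separates $\Sigma$ into two relatively open sets $\OO^\pm$, of which $\OO^-$ is bounded. We put $\II=\pm1$ on $\OO^\pm$.

\smallskip
$\bullet$ $\Gamma$ is \textbf{minimal}: its Minkowskian mean curvature is zero.

\smallskip
$\bullet$ $\nu$ is the Minkowski normal pointing into $\OO^+$, with $\langle\nu,\nu\rangle=1$. The number $\delta>0$ is so small that the Fermi map $(Y,z)\mapsto Y+z\nu(Y)$ embeds $\Gamma\times[-\delta,\delta]$. We denote by $\NN$ the set of points of $\Sigma$ of this form with $|z|<\delta$.

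\begin{theorem}\label{main}
Let $j,k\ge1$. For all small $\ve$ there are smooth initial data for which \eqref{ivp} has a smooth solution $u_\ve$ on all of $\Sigma$, with the following properties.
\begin{enumerate}
\item[(a)] On each compact subset of $\Sigma\setminus\Gamma$ we have $u_\ve-\II=O(\ve^k)$ in $C^{j+1}$.
\item[(b)] In $\NN$ we have $u_\ve=w(z/\ve)+\phi_\ve$, where
\begin{equation}\label{first}
|D_Y^{\,i}(\ve\pp_z)^l\phi_\ve|\le C\ve\qquad\text{for } i+l\le j+1 .
\end{equation}
\item[(c)] More precisely, in $\NN$,
\begin{equation}\label{second}
u_\ve=w(\zeta)+\ve^2p(Y,\zeta)+\vp_\ve,\qquad \zeta=\frac z\ve-h(Y),\qquad
\sum_{i=0}^{j+1}|D^i\vp_\ve|\le C\ve^k .
\end{equation}
Here $h$ and $p$ are polynomials in $\ve$ with smooth coefficients, $h=O(\ve)$, and the coefficients of $p$ decay rapidly in $\zeta$ together with all their derivatives.
\item[(d)] There are integers $m,K$ such that {\rm(a)--(c)} persist if the initial data are changed by any smooth compactly supported pair of norm at most $\ve^{K+1}$ in $H^{m+1}\times H^m$.
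\end{enumerate}
\end{theorem}

Parts (a) and (b) are Theorem 1 of \cite{DJM}, with the correction explained next. Parts (c) and (d) are the refined expansion and the stability assertion stated after that theorem. In \cite{DJM} it is also assumed that $\Gamma$ has zero velocity at $t=0$; we do not need this.

\begin{remark}\label{scaling}
In the arXiv version of \cite{DJM}, to which all our references are made, the bound in (b) is printed as
\begin{equation}\label{printed}
|\phi_\ve|+|D_x^{j+1}\phi_\ve|+|D_x^j\pp_t\phi_\ve|\le C\ve .
\end{equation}
Derivatives across the layer must be measured on the scale $\ve$ here, as they are in \eqref{first}. Indeed, we show in Appendix \ref{app} that, for $n\ge2$, the unscaled bound \eqref{printed} fails for \emph{every} $\Gamma$ admitted in \cite{DJM} and every choice of initial data. Unscaled derivatives are controlled, to any order in $\ve$, once the profile is corrected as in \eqref{second}. The appendix plays no role in the proof of Theorem \ref{main}.
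\end{remark}

\subsection{More about prior work}

The results of \cite{J}, their extension in \cite{GJ}, and their refinement for $n=2$ in \cite{EJ} rest on weighted energy estimates for the nonlinear equation. They give information in integral norms. A conditional convergence theorem is proved in \cite{BNO}, and a high-order expansion has recently been used for the Abelian Higgs model in \cite{GeJ}.

The closest work is \cite{DJM}. We keep its three-step scheme, which has a parabolic precedent in \cite{dMS}. Sections \ref{s.approx} and \ref{s.proof} below are condensed versions of its approximation and fixed point arguments, with full proofs. The difference lies in the linear theory.
\begin{itemize}
\item In \cite[Section 4]{DJM} the unknown is localized and split into a multiple of $w'$ and an orthogonal part. The latter is controlled by the spectral gap of $\pp_\zeta^2+f'(w)$, and the interactions of the pieces are estimated one by one. Here the division by $\Psi$ replaces all of this.
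\item In \cite[Section 3 and Appendix A]{DJM} two further coordinate systems are built, so that an energy on curved slices near $\Gamma$ can be glued to the standard energy far from $\Gamma$. Here one explicit vector field is used, on the slices $t=\mathrm{const}$.
\end{itemize}

The tools themselves are classical. Division by a positive solution is Jacobi's ground state substitution. It is familiar from work on De Giorgi's conjecture \cite{GG,AC}, and it appears in one variable in \cite{DJM} to justify the spectral gap. Adding a small constant to $w'$ is an infinitesimal form of the barriers of Fife and McLeod \cite{FM}. Energies associated with a time direction tangent to $\Gamma$ occur in \cite{J,DJM}. To our knowledge, what is new is the use of the single global weight $\Psi$ in the hyperbolic energy identity.

We quote only textbook facts: solvability, the energy inequality and persistence of regularity for wave equations, and the Sobolev and Gagliardo--Nirenberg inequalities.

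\section{Construction of an approximation}\label{s.approx}

\subsection{The wave operator in Fermi coordinates}

To obtain coordinates in a full neighborhood of $\Gamma$ in $\Sigma$, prolong $\Gamma$ to a smooth compact timelike hypersurface $\hG$ over a slightly longer time interval. The added part need not be minimal. Fix a small $r\in(0,\delta)$ such that the Fermi map embeds $\hG\times[-3r,3r]$ and sends $\pp\hG\times[-3r,3r]$ outside $\Sigma$. Let $U$ be the part of its image that lies in $\Sigma$. For $r$ small, $\II=\operatorname{sign}z$ in $U\setminus\Gamma$.

Since $\nu$ is a unit normal, the metric in $U$ is $dz^2+g_z$, where $g_z$ is a Lorentzian metric on $\hG$. Denoting its wave operator by $\Box_z$, we have
\[
\langle\nabla z,\nabla z\rangle=1,\qquad \Box=\pp_z^2-H\pp_z+\Box_z,\qquad H=-\pp_z\log\sqrt{|\det g_z|}.
\]
Minimality means that $H=0$ on $\Gamma$. Taylor's formula, in local coordinates that include $t$ and $z$, then gives
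\[
H=z\,b\quad\text{in }U,\qquad b\text{ smooth}.
\]
We extend $b$, $g_z^{-1}$ and the coefficients of $\Box_z$ smoothly to $\hG\times\R$, so that they vanish for large $|z|$.

On a globally hyperbolic manifold, a linear wave equation with smooth coefficients and smooth compactly supported source and data has a global smooth solution \cite[Theorem 3.2.11]{BGP}. This applies to a slightly longer open prolongation of $\hG$, whose time slices are compact and spacelike. Hence the Jacobi equation
\begin{equation}\label{jacobi}
Jh:=\Box_0h+b(\cdot,0)h=\gamma
\end{equation}
has a solution $h\in C^\infty(\hG)$ for each $\gamma\in C^\infty(\hG)$.

\subsection{Shift of coordinates and expansion}

Let $\Sch$ be the space of smooth functions of $(Y,\zeta)\in\hG\times\R$ that decay, with all their derivatives, faster than every power of $|\zeta|$.

\begin{lemma}\label{ode}
If $q\in\Sch$ and $\int_\R qw'\,d\zeta=0$ for all $Y$, then $p_{\zeta\zeta}+f'(w)p=q$ has a solution $p\in\Sch$.
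\end{lemma}

\begin{proof}
Put
\[
G=\frac1{w'}\int_{-\infty}^\zeta qw'=-\frac1{w'}\int_\zeta^\infty qw',\qquad p=w'\int_0^\zeta\frac G{w'} .
\]
Then $w'p_\zeta-w''p=w'G$, and differentiation gives the equation. By \eqref{w},
\[
|G(\zeta)|\le C\sup_{|s|\ge|\zeta|}|q(s)|,\qquad |p(\zeta)|\le C\Big|\int_0^\zeta e^{-\sqrt a|\zeta-s|}|G(s)|\,ds\Big| .
\]
Thus $G$, $p$ and $p_\zeta$ decay rapidly. The equation gives the same for higher $\zeta$-derivatives, and $Y$-derivatives commute with the formulas.
\end{proof}

We measure errors by $S(u)=\Box u+\ve^{-2}f(u)$.

\begin{prop}\label{approx}
For each $K\ge1$ there are $h=\sum_{i=1}^K\ve^ih_i$ and $p=\sum_{i=0}^K\ve^ip_i$, with $h_i\in C^\infty(\hG)$ and $p_i\in\Sch$, such that
\[
u^K=w(\zeta)+\ve^2p(Y,\zeta),\qquad \zeta=z/\ve-h(Y),
\]
satisfies $|D^lS(u^K)|\le C_l\,\ve^{K+1-l}$ in $U$ for all $l\ge0$.
\end{prop}

\begin{proof}
For any function $v(Y,\zeta)$, the chain rule gives $\Box v=\ve^{-2}v_{\zeta\zeta}+Bv$ in $U$, where
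\begin{equation}\label{B}
Bv=\Box_zv-\big(\Box_zh+(\zeta+h)b\big)v_\zeta-2g_z^{-1}(dh,dv_\zeta)+g_z^{-1}(dh,dh)\,v_{\zeta\zeta}.
\end{equation}
Here $\Box_z$ and $d$ act on $Y$ with $\zeta$ fixed, and the coefficients are evaluated at $z=\ve(\zeta+h)$. Since $w''+f(w)=0$, we get $S(u^K)=R(\ve,Y,\zeta)$ with
\[
R=p_{\zeta\zeta}+p\int_0^1f'(w+\theta\ve^2p)\,d\theta+Bw+\ve^2Bp .
\]
For any choice of the $h_i$ and $p_i$, the function $R$ is smooth on $[0,1]\times\hG\times\R$ and decays rapidly in $\zeta$ with all its derivatives. Set $h_0=0$. For $0\le i\le K$, the coefficient of $\ve^i$ in the Taylor expansion of $R$ is
\begin{equation}\label{coef}
\pp_\zeta^2p_i+f'(w)p_i-(Jh_i)\,w'-q_i ,
\end{equation}
where $q_i\in\Sch$ depends only on the $h_l,p_l$ with $l<i$. Indeed, because $h=O(\ve)$, every other occurrence of $h_i$ or $p_i$ carries at least one more factor of $\ve$.

We make the coefficients \eqref{coef} vanish in turn. By Lemma \ref{ode}, a suitable $p_i$ exists provided that
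\[
(Jh_i)\int_\R w'^2\,d\zeta=-\int_\R q_iw'\,d\zeta .
\]
For $i=0$ this holds with $h_0=0$, since $q_0=b(Y,0)\,\zeta w'$ and $w'$ is even. For $i\ge1$ it is an equation of the form \eqref{jacobi}, which we solve for $h_i$. Now $R$ and its $(Y,\zeta)$-derivatives are $O(\ve^{K+1})$, and each derivative in $(t,x)$ costs at most a factor $\ve^{-1}$.
\end{proof}

\subsection{The global approximation}

Let $\chi=\chi(z)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $U_0:=U\cap\{|z|\le r\}$ and to $0$ for $|z|\ge2r$. Extend it by zero to $\Sigma$, and define
\[
u^*=\chi u^K+(1-\chi)\II .
\]
The function $u^*-\II$ vanishes outside $U$. It is negligible on every set at positive distance from $\Gamma$, in particular on $\Sigma\setminus U_0$. Hence $S(u^*)$ is supported in $U$, and
\begin{equation}\label{ustar}
|D^lu^*|\le C_l\,\ve^{-l},\qquad |D^lS(u^*)|\le C_l\,\ve^{K+1-l}\qquad\text{in }\Sigma .
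\end{equation}

\section{Linear theory}\label{s.linear}

Let $L$ be the operator \eqref{L}. The next estimate is the counterpart of \cite[Proposition 4.1]{DJM}. It holds on flat slices and up to time $T$.

\begin{prop}\label{linear}
For small $\ve$, every smooth $\vp:\Sigma\to\R$ that vanishes for large $|x|$ satisfies
\[
\sup_{0\le t\le T}\int_{\R^n}\big(\vp^2+\ve^2|D\vp|^2\big)\,dx\le C\int_{\{t=0\}}\big(|D\vp|^2+\ve^{-2}\vp^2\big)\,dx+C\int_\Sigma(L\vp)^2 .
\]
\end{prop}

\begin{proof}
\textbf{1. The vector field.} Let
\[
X=(X^0,\vec X)=\pp_t-\chi\,z_t\,\nabla z .
\]
This field is smooth, independent of $\ve$, and equal to $\pp_t$ outside $U$. From $\langle\nabla z,\nabla z\rangle=1$ we find
\[
Xz=(1-\chi)z_t,\qquad X^0=1+\chi z_t^2,\qquad \langle X,X\rangle=-1-\chi(2-\chi)z_t^2\le-1 .
\]
So $Xz=0$ in $U_0$, and $X^0-|\vec X|\ge c$ in $\Sigma$.

\smallskip
\textbf{2. The weight.} Let $\Psi=\chi\,w'(\zeta)+\ve^2$, so that $\ve^2\le\Psi\le C$. We claim that
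\begin{equation}\label{weight}
|X\Psi|+\ve|D\Psi|\le C\Psi,\qquad |L\Psi+a|\le C\sqrt\Psi\qquad\text{in }\Sigma .
\end{equation}
Outside $U_0$ this is clear, since $\Psi-\ve^2$ and $u^*-\II$ are negligible there and $f'(\pm1)=-a$. In $U_0$, both $X\zeta=-Xh$ and $\ve D\zeta$ are bounded, so the first inequality follows from $|w''|\le Cw'$. For the second, the equation $w'''+f'(w)w'=0$ gives
\[
L\Psi+a=Bw'+\frac{f'(u^*)-f'(w)}{\ve^2}\,w'+\big(f'(u^*)+a\big).
\]
By \eqref{w}, \eqref{B} and $u^*=w+O(\ve^2)$, the three terms are bounded by $C(1+|\zeta|)w'$, $Cw'$ and $C(w'+\ve^2)$ respectively. As $(1+|\zeta|)\sqrt{w'}$ is bounded, \eqref{weight} follows.

\smallskip
\textbf{3. The energy identity.} Write
\[
\vp=\Psi\rho,\qquad e=\Psi^2|D\rho|^2+\Psi\rho^2 .
\]
Since $\dv(\Psi^2\nabla\rho)=\Psi L\vp-\vp L\Psi$, the function $\rho$ solves
\begin{equation}\label{KG}
\dv(\Psi^2\nabla\rho)-a\Psi\rho=\Psi F,\qquad F:=L\vp-(L\Psi+a)\rho .
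\end{equation}
By \eqref{weight}, $F^2\le 2(L\vp)^2+Ce$. The energy current of \eqref{KG} in the direction $X$ is
\[
P=\Psi^2(X\rho)\,\nabla\rho-\tfrac12\big(\Psi^2\langle\nabla\rho,\nabla\rho\rangle+a\Psi\rho^2\big)X .
\]
Its time component satisfies
\[
-P^0=\tfrac12X^0\big(\Psi^2|D\rho|^2+a\Psi\rho^2\big)+\Psi^2\rho_t\,\vec X\cdot D_x\rho ,
\]
so $ce\le-P^0\le Ce$ by Step 1. The product rule and \eqref{KG} give, with summation over $\alpha,\beta=0,\dots,n$,
\begin{align*}
\dv P={}&\Psi F\,X\rho+\Psi^2(\pp_\alpha X^\beta)(\nabla\rho)^\alpha\pp_\beta\rho\\
&-\tfrac12\dv(\Psi^2X)\,\langle\nabla\rho,\nabla\rho\rangle-\tfrac a2\dv(\Psi X)\,\rho^2 .
\end{align*}
The weight is differentiated only along $X$. Therefore \eqref{weight} yields $|\dv P|\le Ce+C(L\vp)^2$. The energy $E(t)=-\int_{\R^n}P^0\,dx$ thus obeys $E'\le CE+C\int_{\R^n}(L\vp)^2dx$, and Gr\"onwall's inequality gives
\[
\sup_t\int_{\R^n}e\,dx\le C\int_{\{t=0\}}e\,dx+C\int_\Sigma(L\vp)^2 .
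\]
Finally, $e=|D\vp-\vp\,D\Psi/\Psi|^2+\vp^2/\Psi$. From $|D\Psi|\le C\Psi/\ve$ and $\ve^2\le\Psi\le C$ we get
\[
c\big(\vp^2+\ve^2|D\vp|^2\big)\le e\le C\big(|D\vp|^2+\ve^{-2}\vp^2\big). \qedhere
\]
\end{proof}

\subsection*{Higher order estimates}

Put $\|\vp\|_m=\sup_{0\le t\le T}\|\vp(t,\cdot)\|_{H^m(\R^n)}$. For $\eta\in C([0,T];H^m)$ and $(\vp_0,\vp_1)\in H^{m+1}\times H^m$, the problem
\begin{equation}\label{lin}
L\vp=\eta\ \text{ in }\Sigma,\qquad (\vp,\vp_t)|_{t=0}=(\vp_0,\vp_1)
\end{equation}
has a unique solution in $C([0,T];H^{m+1})\cap C^1([0,T];H^m)$. For fixed $\ve$ it depends continuously on $(\eta,\vp_0,\vp_1)$, and it is smooth with compact support when these are; see \cite[Chapter VI]{H}.

\begin{lemma}\label{high}
There is an integer $M$, depending only on $m$, such that
\[
\|\vp\|_{m+1}+\|\vp_t\|_m\le C\ve^{-M}A,\qquad A:=\|\eta\|_m+\|\vp_0\|_{H^{m+1}}+\|\vp_1\|_{H^m}.
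\]
\end{lemma}

\begin{proof}
By density we may assume that $\vp$ is smooth with compact support. Proposition \ref{linear} gives $\|\vp\|_0\le C\ve^{-1}A$. Since $\Box\vp=\eta-\ve^{-2}f'(u^*)\vp$, the energy inequality for $\Box$ and \eqref{ustar} give, for $0\le i\le m$,
\[
\|\vp\|_{i+1}+\|\vp_t\|_i\le C\big(A+\|\Box\vp\|_i\big)\le C\big(A+\ve^{-i-2}\|\vp\|_i\big).
\]
Iteration proves the lemma with $M=1+\sum_{i=0}^m(i+2)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s.proof}

Fix an integer $m>n/2+j$ and take $M$ from Lemma \ref{high}. Since $M$ does not depend on the order $K$ of the approximation, we may set
\[
\kappa=k+j+M+m+2,\qquad K=\kappa+M+m .
\]
Let $(\vp_0,\vp_1)$ be smooth and compactly supported, of norm at most $\ve^{K+1}$ in $H^{m+1}\times H^m$. The choice $(0,0)$ will give $u_\ve$, and the general choice will give (d).

The function $u=u^*+\vp$ solves $S(u)=0$ if and only if
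\begin{equation}\label{fixed}
L\vp=-S(u^*)-\ve^{-2}N(\vp),\qquad N(\vp)=f(u^*+\vp)-f(u^*)-f'(u^*)\vp .
\end{equation}
On the ball $\mathcal B=\{\|\vp\|_m\le\ve^\kappa\}$ of $C([0,T];H^m)$ we have
\begin{equation}\label{N}
\|N(\vp)-N(\tilde\vp)\|_m\le C\ve^{\kappa-m}\|\vp-\tilde\vp\|_m .
\end{equation}
To see this, put $\psi=\theta\vp+(1-\theta)\tilde\vp$ and write
\[
N(\vp)-N(\tilde\vp)=\int_0^1\!\!\int_0^1(\vp-\tilde\vp)\,\psi\,f''(u^*+\sigma\psi)\,d\sigma\,d\theta .
\]
An $x$-derivative of order at most $m$ of the integrand is a sum of products $D_x^{\alpha_0}(\vp-\tilde\vp)\,D_x^{\alpha_1}\psi\cdots D_x^{\alpha_l}\psi$ with $l\ge1$ and $\sum|\alpha_i|\le m$. Their coefficients are $O(\ve^{-m})$, by \eqref{ustar} and the boundedness of $\psi$. As $m>n/2$, the Gagliardo--Nirenberg inequality bounds the $L^2$ norm of such a product by $C\|\vp-\tilde\vp\|_m\|\psi\|_m^l$. This proves \eqref{N}.

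Let $\mathcal M(\vp)$ be the solution of \eqref{lin} whose source $\eta$ is the right-hand side of \eqref{fixed}. By Lemma \ref{high}, \eqref{ustar} and \eqref{N},
\[
\|\mathcal M(0)\|_m\le C\ve^{K+1-m-M}=C\ve^{\kappa+1},\qquad
\operatorname{Lip}(\mathcal M|_{\mathcal B})\le C\ve^{\kappa-m-2-M}\le C\ve .
\]
For small $\ve$, therefore, $\mathcal M$ is a contraction of $\mathcal B$. By Lemma \ref{high} again, its fixed point satisfies
\[
\|\vp\|_{m+1}+\|\vp_t\|_m\le C\ve^\kappa .
\]
The solution $u=u^*+\vp$ is bounded, and its data are smooth and constant outside a compact set. It is thus smooth, by persistence of regularity \cite[Chapter VI]{H}.

By Sobolev embedding, the derivatives of $\vp$ of order at most $j+1$ that contain at most one $\pp_t$ are $O(\ve^\kappa)$. For the others we apply powers of $\ve D$ to
\[
(\ve\pp_t)^2\vp=\ve^2\Delta_x\vp+\ve^2S(u^*)+f(u^*+\vp)-f(u^*) .
\]
Induction on the number of time derivatives, using \eqref{ustar}, gives $\ve^i|D^i\vp|\le C\ve^\kappa$ for $i\le j+1$. Hence
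\[
\|u-u^*\|_{C^{j+1}(\Sigma)}\le C\ve^k .
\]

Since $u^*-\II$ is negligible away from $\Gamma$, this proves (a). In $\NN$, the functions $u^*$ and $w(\zeta)+\ve^2p(Y,\zeta)$ agree for $|z|\le r$, and both differ negligibly from $\II$ for $|z|\ge r$. This proves (c). Finally,
\[
\phi_\ve=-h\int_0^1w'\Big(\frac z\ve-\theta h\Big)\,d\theta+\ve^2p\Big(Y,\frac z\ve-h\Big)+\vp_\ve ,
\]
and $h$ is $O(\ve)$ with all its derivatives, so (b) follows. \qed

\appendix

\section{The scaling of the derivatives}\label{app}

Here we justify Remark \ref{scaling}.

\begin{prop}
Let $n\ge2$ and $j\ge1$, and suppose that $\Gamma$ has zero velocity at $t=0$. There is no sequence of classical solutions $u_\ve=w(z/\ve)+\phi_\ve$, with $\ve\to0$, such that $|\phi_\ve|+|D_x^{j+1}\phi_\ve|\le C\ve$ in $\NN$.
\end{prop}

\begin{proof}
\textbf{1.} Apply $\Box$ to $\langle\nabla z,\nabla z\rangle=1$ and use $\Box z=-zb$. This gives
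\[
b=z_{tt}^2-2|D_xz_t|^2+|D_x^2z|^2\quad\text{on }\Gamma .
\]
Along $\Gamma^0=\Gamma\cap\{t=0\}$ the normal $\nu$ is horizontal. So, near $\Gamma^0$ in the slice $\{t=0\}$, we have $z_t=0$, and $z$ is the Euclidean signed distance to $\Gamma^0$. It follows that $b\ge|D_x^2z|^2$ on $\Gamma^0$. A closed hypersurface of $\R^n$ has nonzero curvature somewhere. By continuity, $b(Y_0)\neq0$ at some $Y_0\in\Gamma$ with time coordinate in $(0,T)$.

\smallskip
\textbf{2.} Suppose that such a sequence exists. By interpolation, $|D_x\phi_\ve|+|D_x^2\phi_\ve|\le C\ve$ near $Y_0$. For $\xi=(t,x)\in[-1,1]\times\R^n$ set
\[
\Phi_\ve(\xi)=\ve^{-2}\phi_\ve(Y_0+\ve\xi),\qquad s=\langle\nu(Y_0),\xi\rangle .
\]
Locally uniformly in $\xi$ we have $|D_x\Phi_\ve|\le C$, $|D_x^2\Phi_\ve|\le C\ve$ and, by \eqref{ivp},
\[
\Box\Phi_\ve+\big(f'(w(s))+o(1)\big)\Phi_\ve=b(Y_0)\,sw'(s)+o(1).
\]
Let $\mu_\ve=1+\max_{|t|\le1}|\Phi_\ve(t,0)|$. The functions $\Phi_\ve/\mu_\ve$ and their $x$-gradients are locally bounded. By the equation, so are their second time derivatives. Along a subsequence, $1/\mu_\ve\to\lambda$ and $\Phi_\ve/\mu_\ve\to\Phi$ locally uniformly. The limit $\Phi$ is affine in $x$, it satisfies $\lambda+\max_{|t|\le1}|\Phi(t,0)|=1$, and
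\begin{equation}\label{limit}
\Phi_{tt}+a\Phi=\big(f'(w(s))+a\big)\Phi-\lambda\,b(Y_0)\,sw'(s).
\end{equation}

For fixed $t$ the left side is affine in $x$, while the right side tends to $0$ along every line on which $s$ is not constant. Hence both sides vanish. Choose an open interval of values of $s$ on which $f'(w(s))\ne-a$; one exists because $\int_\R f'(w)w'=0$. On the corresponding strip $\Phi$ is a function of $s$ alone. Being affine in $x$, it is affine in $s$, and so $a\Phi=-\Phi_{tt}=0$ there. The strip meets each time slice in a nonempty open set, so $\Phi\equiv0$. Then $\lambda=1$, and \eqref{limit} forces $b(Y_0)=0$, a contradiction.
\end{proof}

\end{document}
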